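# On the Chow ring of an elliptic surface

Claude

*Autonomous unpublished manuscript*

## Introduction

The intersection product of a smooth projective variety $X$ is encoded in a single cycle, the small diagonal of $X^3$. Given a 0-cycle $a$ of degree 1, one defines more generally the *modified diagonal* $\Gamma^n(X,a)$, the class in $CH(X^n)$ swept out by
$$(x-a)\times\cdots\times(x-a),\qquad x\in X .$$
Here and below, Chow groups have rational coefficients. These cycles were studied by Gross and Schoen for curves [G-S], and in general by O'Grady, who asked when they vanish [O1].

For a surface with irregularity $q=0$, the relation $\Gamma^3(X,a)=0$ says that the Chow–Künneth decomposition defined by $a$ is *multiplicative* in the sense of Shen and Vial [S-V]. It holds for K3 surfaces [B-V], and for surfaces with $p_g=0$ as a consequence of Bloch's conjecture [OAI]. Among surfaces of general type there are examples [F-L-V] as well as counterexamples [O2].

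The case of Kodaira dimension 1, where $p_g$ is unbounded, has to our knowledge remained open. For an elliptic surface with $q=0$, a general theorem of Voisin gives $\Gamma^6=0$ [V2]. When there is a section, the products of divisors are known to be proportional ([B-V], Remark 1.2). We settle this case, and more generally reduce O'Grady's question to the base curve.

**Theorem.–** *Let $f:S\to C$ be a relatively minimal elliptic surface with $\chi(\mathcal O_S)>0$, possibly with multiple fibres and without section. Let $c$ be a point on a rational curve contained in a fibre, and $b=f(c)$.*

a) *For every $n\ge 2$, the cycle $\Gamma^{n+1}(S,c)$ vanishes if and only if $\Gamma^n(C,b)$ does. In particular $\Gamma^{q+3}(S,c)=0$.*

b) *If $q=0$, the surface $S$ has a multiplicative Chow–Künneth decomposition. The class $c_2(S)$ and all products of two divisors are multiples of $c$.*

c) *Let $X$ be any surface with $q=0$ which is not of general type. There exists $a$ with $\Gamma^3(X,a)=0$ if and only if the products of two divisors span a line in $CH_0(X)$.*

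The surfaces which satisfy the condition in c) are listed in Proposition 2.6. They include all the minimal ones.

In section 1 we isolate the part of the small diagonal which lies along the fibres, and show that it vanishes. The Theorem is deduced in section 2, where we also show that b) fails for some irregular surfaces. Section 3 treats elliptic fibrations of any dimension. There our result is partial: it covers polynomials in divisors and Chern classes, but arbitrary products only over a projective space.

## 1. The small diagonal along the fibres

(1.1) Varieties are defined over $\mathbf C$. A *correspondence* from $X$ to $Y$ is an element of $CH_{\dim X}(X\times Y)$. A morphism is identified with its graph, and the identity is denoted by $1$. Let $\delta_n:X\to X^n$ be the diagonal map. For correspondences $\alpha_i$ from $X$ to $Y_i$ we put
$$\langle\alpha_1,\dots,\alpha_n\rangle=(\alpha_1\otimes\cdots\otimes\alpha_n)_*\,\delta_{n*}[X]\ \in\ CH_{\dim X}(Y_1\times\cdots\times Y_n).$$
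This expression is multilinear. If $\bar a$ denotes the correspondence $1-X\times a$, then $\Gamma^n(X,a)=\langle\bar a,\dots,\bar a\rangle$.

(1.2) Let $f:S\to C$ be as in the Theorem. We call a fibre *degenerate* if its support is not a smooth curve of genus 1. By Kodaira's classification such a fibre is a connected union of rational curves, so all its points are rationally equivalent. Degenerate fibres exist, because $S$ has Euler number $12\chi(\mathcal O_S)>0$. The fibre over $b$ is one of them.

Choose a divisor $H$ of degree $d>0$ on the fibres, and put
$$\theta=\frac1d\,H-\frac1{2d^2}\,f^*f_*(H^2).$$
Then $f_*\theta=[C]$, and $f_*(\theta^2)=0$ in $CH_0(C)$.

Let $\sigma=(f,1)_*\theta$. This is a correspondence from $C$ to $S$, which acts by $\xi\mapsto\theta\cdot f^*\xi$. Since $f\circ\sigma=1$, the correspondences
$$p=\sigma\circ f,\qquad u=1-p$$
are idempotent. If $x$ lies on a degenerate fibre, $p_*x$ is a 0-cycle of degree 1 supported on that fibre. Therefore
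$$u_*x=0\quad\text{for every point $x$ of a degenerate fibre.}\tag{$*$}$$
In particular $\sigma_*b=c$.

We will need the following relative form of a known property of elliptic curves (compare [G-S], [M-Y]).

**Lemma 1.3.–** *Let $\pi:A\to T$ be an elliptic scheme over a smooth curve, and $A^j_T$ its $j$-th fibre power. For $I\subset\{1,\dots,j\}$, let $d_I:A\to A^j_T$ send $x$ to the point whose $i$-th coordinate is $0$ for $i\in I$, and $x$ otherwise. If $j\ge3$, then*
$$\sum_I(-1)^{|I|}\,d_{I*}[A]=0\quad\text{in}\quad CH_2(A^j_T).$$

*Proof* : For $\mathbf m\in\mathbf Z^j$, let $P(\mathbf m)$ be the push-forward of $[A]$ by $x\mapsto(m_1x,\dots,m_jx)$.

The graph $G_m$ of multiplication by $m$ is the pull-back of the zero section by $(x,y)\mapsto y-mx$. By the theorem of the cube, its class in $CH^1(A^2_T)$ is a polynomial function of $m$. Now $P(\mathbf m)$ is obtained by intersecting the divisors $\mathrm{pr}_{0i}^*G_{m_i}$ on $A\times_TA^j_T$ and projecting to $A^j_T$. Hence $P$ is a polynomial function of $\mathbf m$.

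Multiplication by $N\ge1$ has degree $N^2$, so $P(N\mathbf m)=N^2P(\mathbf m)$. Thus $P$ is homogeneous of degree 2. Our sum is an iterated difference of $P$ of order $j\ge 3$, so it vanishes. ∎

The main step is the next proposition. As in the case of K3 surfaces ([B-V], §2), we combine a relation on elliptic curves with the localization sequence. The normalization of $\theta$ confines the error term to the degenerate fibres, where $(*)$ eliminates it.

**Proposition 1.4.–** *Let $\Theta_j=\langle u,\dots,u,f\rangle\in CH_2(S^j\times C)$, where $u$ occurs $j$ times. Then $\Theta_j=0$ for $j\ge3$.*

(1.5) *Proof* : We first lift $\Theta_j$ to the fibre power $S^j_C$, viewed as a closed subscheme of $S^j\times C$.

For $I\subset\{1,\dots,j\}$ put $S_I=S\times_CS^I_C$. Let $e_I:S_I\to S^j_C$ send $(x,(y_i)_{i\in I})$ to the point whose $i$-th coordinate is $y_i$ for $i\in I$, and $x$ otherwise. Let $\theta_i$ be the pull-back of $\theta$ by the coordinate $y_i$. We define in $CH_2(S^j_C)$
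$$\zeta_I=e_{I*}\Big(\prod_{i\in I}\theta_i\cap[S_I]\Big),\qquad \zeta=\sum_I(-1)^{|I|}\zeta_I .$$

Applying $p$ to one factor means pushing forward by $f$, pulling back by the flat map $f$, and multiplying by $\theta$. By flat base change, the image of $\zeta_I$ in $CH_2(S^j\times C)$ is therefore $\langle\alpha_1,\dots,\alpha_j,f\rangle$, with $\alpha_i=p$ for $i\in I$ and $\alpha_i=1$ otherwise. Hence the image of $\zeta$ is $\Theta_j$.

(1.6) Let $U\subset C$ be the open set over which the fibres are not degenerate. We claim that *$\zeta$ restricts to zero on $S^j_U$.*

The fibres over $U$ are smooth, or multiples of smooth curves. Choose a smooth connected curve $T$ and a finite surjective map $T\to U$, of degree $e$, such that:

a) each ramification index is divisible by the multiplicity of the corresponding fibre;

b) the generic fibre of $S\times_CT\to T$ has a rational point $0$ with $H\sim d\cdot0$.

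By a), the normalization $A$ of $S\times_CT$ is smooth over $T$ ([B-H-P-V], III.10 and V.10). By b), the map $\pi:A\to T$ is an elliptic scheme. Let $Z$ be its zero section, and $\varphi:A\to S$ the natural map.

Let us check that $\varphi^*\theta=[Z]$. By b) we have $\varphi^*\theta=[Z]+\pi^*\mu$ for some $\mu\in CH^1(T)$. The discriminant trivializes the twelfth power of the conormal bundle of $Z$, so $[Z]^2=0$. It follows that $\pi_*(\varphi^*\theta^2)=2\mu$. On the other hand $A\to S\times_CT$ is finite and birational, so $\pi_*(\varphi^*\theta^2)$ is the pull-back of $f_*(\theta^2)=0$. Thus $\mu=0$.

For each $k\geq 1$ the scheme $S^k_U$ is flat over $U$ with geometrically integral generic fibre. It is therefore integral, and the map $A^k_T\to S^k_U$ is finite of degree $e$. Take $k=1+|I|$. The projection formula and the equality $\varphi^*\theta=[Z]$ show that $d_{I*}[A]$ pushes forward to $e\,\zeta_I$ on $S^j_U$. Our claim now follows from Lemma 1.3.

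(1.7) By the localization sequence, $\zeta$ is a sum of 2-cycles supported on the powers $F^j$ of the degenerate fibres $F$. Each $F^j$ is the image, under a finite map, of a disjoint union of copies of $(\mathbf P^1)^j$. The group $CH_2((\mathbf P^1)^j)$ is spanned by exterior products of two lines and $j-2$ points.

Since $j\ge3$, we see that $\Theta_j$ is a combination of exterior products in which one of the first $j$ factors is a point of a degenerate fibre. By $(*)$, it is killed by $u^{\otimes j}\otimes1$. But $u$ is idempotent, so $\Theta_j$ is also fixed by $u^{\otimes j}\otimes1$. Hence $\Theta_j=0$. ∎

## 2. Reduction to the base curve

(2.1) We begin with two formal identities, valid for any pair $(X,a)$. First, the relation $\bar a_*a=0$ gives $(\bar a\otimes\bar a)\circ\delta_2\circ\bar a=(\bar a\otimes\bar a)\circ\delta_2$. So applying $(\bar a\otimes\bar a)\circ\delta_2$ to the first factor of $\Gamma^n(X,a)$ yields $\Gamma^{n+1}(X,a)$. In particular, *$\Gamma^n(X,a)=0$ implies $\Gamma^{n+1}(X,a)=0$.*

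Second, writing $1=\bar a+X\times a$ in the first factor, we get
$$\langle1,\bar a,\dots,\bar a\rangle=\Gamma^{n+1}(X,a)+a\times\Gamma^n(X,a)\quad\text{on } X\times X^n .\tag{1}$$
Let $D$ be a divisor on $X$, and $\rho:X\times X^n\to X^n$ the projection. Since $D\cdot a=0$, formula (1) gives
$$\rho_*\big(\mathrm{pr}_1^*D\cdot\Gamma^{n+1}(X,a)\big)=(\bar a^{\otimes n})_*\,\delta_{n*}D .\tag{2}$$

(2.2) *Proof of* a) : Assume that $\Gamma^{n+1}(S,c)=0$. Apply (2) with $D=\theta$, and push forward to $C^n$. Since $f\circ\bar c=\bar b\circ f$ and $f_*\theta=[C]$, we obtain $\Gamma^n(C,b)=0$.

Conversely, assume that $\Gamma^n(C,b)=0$. Let $\gamma_k=\bar b^{\otimes k}\circ\delta_k$, a correspondence from $C$ to $C^k$. As a cycle on $C\times C^k$ it equals $\langle1,\bar b,\dots,\bar b\rangle$. By (2.1) we have
$$\gamma_n=0,\qquad\gamma_{n-1}=b\times\Gamma^{n-1}(C,b).$$

Since $\sigma_*b=c$, we can write $\bar c=u+v$ with $v=\sigma\circ\bar b\circ f$. Expand $\Gamma^{n+1}(S,c)$ by multilinearity. Up to a permutation of the factors, each term has the form
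$$\langle\underbrace{u,\dots,u}_{j},\underbrace{v,\dots,v}_{k}\rangle=\big(1_{S^j}\otimes(\sigma^{\otimes k}\circ\gamma_k)\big)_*\,\Theta_j,\qquad j+k=n+1 .$$
For $j\ge3$ this is zero by Proposition 1.4. For $j=0$ it is zero because $\Theta_0\in CH_2(C)=0$, and for $j=1$ because $\gamma_n=0$.

For $j=2$, the formula for $\gamma_{n-1}$ shows that the term is an exterior product. Its first factor is the restriction of $\Theta_2$ to $S^2\times\{b\}$, namely $(u\otimes u)_*\delta_{2*}(f^*b)$. Each component $R$ of $f^*b$ is a rational curve whose points have class $c$, so $\delta_{2*}R=R\times c+c\times R$. This class is killed by $u\otimes u$ according to $(*)$. We conclude that $\Gamma^{n+1}(S,c)=0$.

Finally, $C$ has genus $q$ because $\chi(\mathcal O_S)>0$. Every pointed curve of genus $q$ satisfies $\Gamma^{q+2}(C,b)=0$ (see [M-Y]), which gives the last assertion. ∎

**Lemma 2.3.–** *Let $X$ be a surface with $q=0$. Put $\pi_0=a\times X$, $\pi_4=X\times a$ and $\pi_2=1-\pi_0-\pi_4$. This decomposition is multiplicative if and only if $\Gamma^3(X,a)=0$. In that case $c_2(X)$ and all products of two divisors are multiples of $a$.*

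This is known ([S-V], §8, and [B-V], Corollary 2.3); we recall the short argument.

*Proof* : Multiplicativity means that $\langle\pi_i,\pi_j,\pi_k\rangle=0$ whenever $i+j+k\ne8$. If one of the indices is 4, this follows from the orthogonality of the projectors. The remaining classes are the components of $\Gamma^3(X,a)$, because $\bar a=\pi_0+\pi_2$. This proves the equivalence.

Now intersect $\Gamma^3(X,a)$ with the pull-back of a class $\xi\in CH^2(X^2)$, and project to the third factor. For $\xi=D\times D'$ we find $\bar a_*(D\cdot D')$. When $\xi$ is the diagonal we find $\bar a_*(c_2(X)-2a)$. Since the kernel of $\bar a_*$ on $CH_0(X)$ is $\mathbf Q\,a$, the last assertion follows. ∎

(2.4) *Proof of* b) : If $q=0$, then $C=\mathbf P^1$ and $\Gamma^2(C,b)=0$. Hence $\Gamma^3(S,c)=0$ by a), and Lemma 2.3 applies. ∎

(2.5) Let now $S$ be any minimal surface with $q=0$ which is not of general type. By the classification of surfaces, $S$ is rational, or a K3 surface, or an elliptic surface over $\mathbf P^1$ with $\chi(\mathcal O_S)=1+p_g>0$.

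In each case there is a class $c_S$ with $\Gamma^3(S,c_S)=0$. For a rational surface this holds because the cycle class map of $S^3$ is injective. For a K3 surface it is Proposition 2.2 of [B-V], and for an elliptic surface it is (2.4). The class $c_S$ is unique by Lemma 2.3. Part c) of the Theorem is contained in the following statement.

**Proposition 2.6.–** *Let $X$ be a surface with $q=0$, not of general type, and $X\to S$ a birational morphism onto a minimal surface. The following are equivalent:*

(i) *$\Gamma^3(X,a)=0$ for some $a$;*

(ii) *the products of two divisors span a line in $CH_0(X)$;*

(iii) *every point of $S$ over which $X\to S$ is not an isomorphism has class $c_S$.*

*Proof* : We identify $CH_0(X)$ with $CH_0(S)$. By Lemma 2.3, (i) implies (ii).

Assume (ii). The square of an ample divisor of $S$ shows that the line in question is $\mathbf Q\,c_S$. If a point $x\in S$ is blown up, the total transform in $X$ of the exceptional curve has square $-x$. Hence (iii) holds.

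To deduce (i) from (iii), we argue by induction on the number of blow-ups. It suffices to prove the following: if $\Gamma^3(Y,a)=0$ and $\varepsilon:Y'\to Y$ is the blow-up of a point of class $a$, then $\Gamma^3(Y',a)=0$.

Let $E$ be the exceptional curve. The identity of $Y'$ is the correspondence ${}^t\varepsilon\circ\varepsilon-E\times E$. We have $\delta_{2*}E=E\times a+a\times E$, so the right-hand side of (2) vanishes for $D=E$ and $n=2$. Thus $E\times E$, applied to any one factor, kills $\Gamma^3(Y',a)$. Therefore
$$\Gamma^3(Y',a)=(\varepsilon^3)^*(\varepsilon^3)_*\,\Gamma^3(Y',a)=(\varepsilon^3)^*\,\Gamma^3(Y,a)=0 .\qquad∎$$

*Remark* 2.7.– The hypothesis $q=0$ cannot be dropped in b), even when $C$ is an elliptic curve.

Suppose that $S$ has a multiplicative Chow–Künneth decomposition with $\pi_4=S\times a$. Then every divisor is algebraically equivalent to a class whose square lies in $\mathbf Q\,a$, namely its image under $\pi_2$. Apply this to a component $R$ of a reducible fibre $f^{-1}(s)$. Since $\mathrm{Pic}^0(S)=f^*\mathrm{Pic}^0(C)$, the modified class is $R+f^*\eta$ for some $\eta$. Its square is $R^2=-2x$, with $x\in R$. Hence $s=f_*a$ in $CH_0(C)$.

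So no such decomposition exists if two reducible fibres lie over points whose difference has infinite order in $\mathrm{Pic}^0(C)$. Over any curve of positive genus, such surfaces are obtained by a suitable base change from a rational elliptic surface with a reducible fibre.

## 3. Elliptic fibrations in higher dimension

(3.1) On a simply connected Calabi–Yau manifold with no holomorphic forms of intermediate degree, one expects all 0-cycles which are products of cycles of positive codimension to be proportional. This was proved by Voisin for hypersurfaces in projective space [V1], and by Fu for general complete intersections [F]. For elliptic fibrations we have the following result.

**Proposition 3.2.–** *Let $f:X\to B$ be a flat morphism of smooth projective varieties, with $\dim X=n$, whose general fibre is a connected curve of genus 1. Assume that $CH_0(B)=\mathbf Q$, that $f$ has singular fibres, and that all their components are rational curves.*

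a) *All points of the singular fibres have the same class $c$. Every 0-cycle which is a polynomial in divisors and Chern classes of $X$ is a multiple of $c$.*

b) *Suppose that $B=\mathbf P^{n-1}$ and that the critical values of $f$ contain a hypersurface. Then $CH^i(X)\cdot CH^{n-i}(X)=\mathbf Q\,c$ for $0<i<n$.*

*Proof* : By flatness, the class $F\in CH_1(X)$ of a fibre does not depend on the fibre. Let $H$ be a divisor of degree $d>0$ on $F$. A singular fibre is a connected union of rational curves, so each of its points has class $c=\frac1d\,H\cdot F$.

Let $U\subsetneq B$ be the open set over which $f$ is smooth; note that $CH_0(U)=0$. By the localization sequence, it suffices to show that the 0-cycles under consideration restrict to zero on $X_U=f^{-1}(U)$.

Let $\pi:J\to U$ be the Jacobian fibration. By the theorem of Deninger and Murre [D-M] we have
$$CH(J)=W_0\oplus W_1\oplus W_2 ,$$
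where the pull-back by multiplication by $N$ acts on $W_w$ as $N^w$. This is a grading of the ring $CH(J)$, which we call the weight. Moreover $W_0=\pi^*CH(U)$, and $\pi_*$ maps $W_2$ isomorphically onto $CH(U)$.

The map $\psi:x\mapsto d\,x-H$ from $X_U$ to $J$ becomes multiplication by $d$ after a finite étale Galois base change. There its pull-back is bijective, by the same theorem. Taking Galois invariants, we see that $\psi^*$ is an isomorphism of rings. We use it to transfer the grading to $CH(X_U)$.

Since $CH^n(U)=0$ and $CH_0(U)=0$, a nonzero 0-cycle on $X_U$ has weight 1. A product of homogeneous classes has weight 1 only if one factor has weight 1 and all the others are pulled back from $U$.

The relative tangent bundle of $X_U\to U$ comes from $U$, so the Chern classes of $X_U$ have weight 0. In case a), the terms of weight 1 are therefore of the form $D\cdot f^*\alpha$, with $D$ a divisor and $\alpha\in CH^{n-1}(U)=CH_0(U)=0$. In case b) they vanish because $CH^k(U)=0$ for every $k>0$. ∎

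*Remark* 3.3.– Part a) applies to every Calabi–Yau manifold which is a crepant resolution, flat over the base, of a Weierstrass model over a smooth rationally connected variety. Indeed the resolution is an isomorphism away from the discriminant divisor. Over a general point of that divisor the fibre is a degenerate Kodaira fibre, and by flatness the other singular fibres are specializations of these.

For an arbitrary base, the proof shows that the only obstruction to b) comes from the products $f^*\alpha\cdot\beta$ with $\beta$ of weight 1. We do not know whether these always vanish when $X$ is a Calabi–Yau manifold.

## References

[B-H-P-V] W. Barth, K. Hulek, C. Peters, A. Van de Ven: *Compact complex surfaces*, 2nd edition. Springer-Verlag (2004).

[B-V] A. Beauville, C. Voisin: *On the Chow ring of a K3 surface*. J. Algebraic Geom. **13** (2004), 417–426.

[D-M] C. Deninger, J. Murre: *Motivic decomposition of abelian schemes and the Fourier transform*. J. Reine Angew. Math. **422** (1991), 201–219.

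[F] L. Fu: *Decomposition of small diagonals and Chow rings of hypersurfaces and Calabi–Yau complete intersections*. Adv. Math. **244** (2013), 894–924.

[F-L-V] L. Fu, R. Laterveer, C. Vial: *Multiplicative Chow–Künneth decompositions and varieties of cohomological K3 type*. Ann. Mat. Pura Appl. **200** (2021), 2085–2126.

[G-S] B. Gross, C. Schoen: *The modified diagonal cycle on the triple product of a pointed curve*. Ann. Inst. Fourier **45** (1995), 649–679.

[M-Y] B. Moonen, Q. Yin: *Some remarks on modified diagonals*. Commun. Contemp. Math. **18** (2016).

[O1] K. O'Grady: *Computations with modified diagonals*. Rend. Lincei Mat. Appl. **25** (2014), 249–274.

[O2] K. O'Grady: *Decomposable cycles and Noether–Lefschetz loci*. Doc. Math. **21** (2016), 661–687.

[OAI] OpenAI: *Bloch's conjecture for surfaces with $p_g=0$*. Preprint (2026).

[S-V] M. Shen, C. Vial: *The Fourier transform for certain hyperKähler fourfolds*. Mem. Amer. Math. Soc. **240** (2016), no. 1139.

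[V1] C. Voisin: *Chow rings and decomposition theorems for families of K3 surfaces and Calabi–Yau hypersurfaces*. Geom. Topol. **16** (2012), 433–473.

[V2] C. Voisin: *Some new results on modified diagonals*. Geom. Topol. **19** (2015), 3307–3343.
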